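# HOMOGENEOUS COMPACT PLANES AND THEIR SINGER GROUPS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** A compact projective plane is homogeneous if its continuous collineations are transitive on points. Salzmann and Löwen proved that the connected ones are the four classical Moufang planes. We show that without connectedness a homogeneous compact plane need not be Moufang, and we determine all infinite compact abelian groups which act regularly on the points of a compact plane. The $p$-adic integers are among them.

## §0 Introduction

How much symmetry forces a projective plane to be classical? For compact connected planes the answer is complete. Salzmann showed in [S] that such a plane is the plane over the reals, the complex numbers, the quaternions or the octonions if its automorphism group is transitive on flags. Under a bound on the dimension he needed only transitivity on points, and Löwen [L] removed the bound. The theorem on flags was extended to compact connected polygons in [GKK].

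A compact plane which is not connected is totally disconnected, and here much less is known. The infinite Moufang examples are the planes over locally compact skew fields ([G1], see also [GKVW]), and there are many others (see [G2]). Kramer [K, §7] conjectures that transitivity on flags again forces the plane to be classical, and Radu [Ra] proves the Moufang property from strong transitivity together with a convergence condition. We know of no earlier example of a non-Moufang compact plane with a point-transitive group.

In this paper we show that the theorem of Salzmann and Löwen on point-transitive groups fails for totally disconnected planes, even for abelian groups. Call a compact abelian group a *Singer group* of a compact plane if it acts on the plane continuously, faithfully and transitively on points. Our main result is:

> *An infinite compact abelian group is a Singer group of some compact projective plane if and only if it is metrizable, is totally disconnected and has no element of order 2. Every such group is a Singer group of a compact plane which is not Moufang.*

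The planes come from closed perfect difference sets. Hall [Ha] and Hughes [Hu] built perfect difference sets in countable discrete groups by adding two elements at a time. A compact group has uncountably many differences to represent, and the set must also be closed. We therefore approximate it from outside, by clopen sets which represent every difference, and remove the repeated representations.

In Section 2 we put continuous families of pairs in general position. Section 3 uses them to remove repetitions without losing any difference. Section 4 contains the main theorem. We also show there that a Baire generic closed set which represents all differences is a perfect difference set, and that every finite Sidon set of integers extends to a closed perfect difference set in $\mathbb Z_p$. For finite cyclic groups the latter statement was conjectured by Erdős and is false (see [Ha], [AM]).

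Our groups are not transitive on flags, so Kramer's conjecture is not decided here. We also leave open the following

**0.1 Problem:** Which non-abelian profinite groups act regularly on the points of a compact projective plane?

One idea is borrowed from additive combinatorics. Haight [Hai] found sets which have all differences but few sums, and Ruzsa [Ru] obtains such sets in the form $\{\alpha(g),\alpha(g)+g: g\in G\}$ for a suitable function $\alpha$. Section 2 is a continuous version of this device, with $\alpha$ chosen by Baire category.

**NOTATION** Groups are abelian and written additively, and compact spaces are Hausdorff. We put $A\pm B=\{a\pm b:a\in A,\ b\in B\}$. For a subgroup $M$ we put $2M=\{2m:m\in M\}$. An *involution* is an element of order 2.

## §1 First steps

A *compact plane* is a projective plane whose points and lines form compact spaces, such that joining distinct points and intersecting distinct lines are continuous operations.

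**1.1 Definition:** *A subset $D$ of a group $G$ is a* basis *if $D-D=G$. It is a* Sidon set *if the equation $x+w=y+z$ has no solution in $D$ with $\{x,w\}\cap\{y,z\}=\emptyset$. It is a* perfect difference set *if it is both.*

Thus $D$ is a perfect difference set exactly when every $g\ne0$ equals $d-d'$ for a unique pair $(d,d')\in D^2$.

**1.2 Fact:** *Let $P$ be a closed perfect difference set in an infinite compact group $G$. Let $\Pi(P)$ have a copy of $G$ as its points and another as its lines, the point $a$ lying on the line $b$ iff $a-b\in P$. Then $\Pi(P)$ is a compact plane, and $G$ is a Singer group of it.*

*Proof:* The lines $b$ through two points $a\ne a'$ correspond to the representations $a-a'=(a-b)-(a'-b)$, so there is exactly one. The dual statement holds for the same reason. Since $P$ is infinite, every element is incident with infinitely many others, so $\Pi(P)$ is a projective plane. Joining and intersecting have closed graphs and take values in a compact space, so they are continuous. Finally, $G$ acts by translations. ∎

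**1.3 Examples:**

(1) If $K$ is a finite or non-archimedean local field and $L$ is a cubic extension of $K$, then $L^*/K^*$ is a Singer group of the Desarguesian plane over $K$. For finite $K$ this is Singer's construction [Si].

(2) The discrete group $\mathbb Z$ contains perfect difference sets [Ha]. They define Hall's infinite cyclic planes.

The following known results are needed only for the "only if" half of the main result. See [CPP, §§41–42] for (1) and [HM, Chapter 8] for (2).

**1.4 Theorem:**

(1) *The point space of a compact plane is metrizable. It is either totally disconnected, or connected and locally connected.*

(2) *A connected, locally connected, metrizable compact abelian group is a product of circles.*

From now on, unless stated otherwise, **$G$ is an infinite metrizable profinite abelian group without involutions, and $\Gamma$ is a countable dense subgroup of $G$.** So $G$ has no isolated points and only countably many clopen subsets. Doubling is a homeomorphism of $G$ onto $2G$. If $M$ is an open subgroup, then $2M$ is an infinite closed subgroup.

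By a *form* we mean a formal expression $n_1t_1+\dots+n_kt_k+\gamma$ with $n_j\in\mathbb Z$ and $\gamma\in\Gamma$. Call it *avoidable* if some $|n_j|$ is 1 or 2, or if all $n_j$ vanish and $\gamma\neq0$.

**1.5 Fact:** *Given finitely many avoidable forms and nonempty open sets $U_1,\dots,U_k\subseteq G$, there are $t_j\in U_j\cap\Gamma$ at which none of the forms vanishes.*

*Proof:* If $|n_j|\in\{1,2\}$ and the other variables are fixed, at most one value of $t_j$ is a zero of the form. So the zero set of an avoidable form is closed and nowhere dense in $G^k$. Now use the density of $\Gamma^k$. ∎

**1.6 Lemma:** *Let $E\subseteq\Gamma$ be a finite Sidon set and let $U\subseteq G$ be open and nonempty.*

(1) *There is $t\in U\cap\Gamma$ such that $E\cup\{t\}$ is Sidon.*

(2) *If $0\ne\gamma\in\Gamma\setminus(E-E)$, there is $t\in U\cap\Gamma$ such that $E\cup\{t,t+\gamma\}$ is Sidon.*

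(3) *Let $\pi$ be a finite projective plane. There are distinct $a_p,b_\ell\in\Gamma$, indexed by the points and lines of $\pi$, such that all $a_p-b_\ell$ lie in $U$ and $E\cup\{a_p-b_\ell:p\in\ell\}$ is Sidon.*

*Proof:* Regard the members of the enlarged set as forms, in the variable $t$ or in the variables $a_p,b_\ell$. By 1.5 it suffices to see that $x+w-y-z$ is avoidable whenever $\{x,w\}$ and $\{y,z\}$ are disjoint sets of these forms. In (3) we apply 1.5 with $a_p\in u+M$ and $b_\ell\in M$, where $u+M\subseteq U$ is a coset of an open subgroup, and we add the forms which make the variables distinct.

All coefficients of $x+w-y-z$ lie between $-2$ and $2$, so suppose that they all vanish. Then the two sides contain the same number of new forms. If this number is 0, the constant term is nonzero because $E$ is Sidon. In (1) no other case occurs.

In (2), one new form on each side gives a constant term in $\pm\gamma+E-E$, and two on each side give $\pm2\gamma$. Neither is 0.

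In (3), one new form on each side would make those two forms equal. Two on each side would come from flags $(p,\ell),(p',\ell')$ and $(p,\ell'),(p',\ell)$ with $p\ne p'$ and $\ell\ne\ell'$. A projective plane has no such flags. ∎

## §2 Pairs in general position

In this section we represent all elements of a clopen set as differences, using points whose other short combinations miss $\Gamma$.

Fix an open subgroup $N$, and call its cosets *cells*. Fix a union of cells $Z$, and for every cell $c\subseteq Z$ fix a cell $u_c$.

**2.1 Definition:** *Let $\mathcal A$ be the space of continuous maps $\alpha:Z\to G$ such that $\alpha[c]\subseteq u_c$ for every cell $c\subseteq Z$. For $\alpha\in\mathcal A$ put*
$$\alpha_0(g)=\alpha(g),\qquad \alpha_1(g)=\alpha(g)-g .$$
*The compact sets $\alpha_0[c]$ and $\alpha_1[c]$ are the two* pieces over $c$.

A piece is always considered together with its index $(c,i)$. The pieces over $c$ are contained in the cells $u_c$ and $u_c-c$ respectively, and $g=\alpha_0(g)-\alpha_1(g)$ for all $g\in Z$.

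The space $\mathcal A$ is complete in the uniform metric. For an open subgroup $M\le N$, an *$M$-change* of $\alpha$ is a map $\alpha+\mu$ with $\mu:Z\to M$ continuous. The sets of $M$-changes form a neighbourhood base at $\alpha$.

**2.2 Theorem:** *There is $\alpha\in\mathcal A$ with the following properties.*

(a) *Let $P_1,\dots,P_r,Q_1,\dots,Q_s$ be pieces, not necessarily distinct, with $r,s\le2$ and $r+s\ge1$. If no $P_i$ is over the same cell as a $Q_j$, then $\sum P_i-\sum Q_j$ is disjoint from $\Gamma$.*

(b) *Let each of $Q,R$ be a piece or a singleton, and suppose that they are not both pieces over one and the same cell. Then $(Q-Q)+(R-R)$ meets $\Gamma$ only in $0$.*

*Proof:* Below, $K$ and $K'$ denote nonempty clopen subsets of cells contained in $Z$, and $i,j\in\{0,1\}$. An *elementary set* is a compact set $\Sigma(\alpha)$, depending on $\alpha$, which is given by one of these expressions:

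(0) $\{0\}$;

(1) $\alpha_i[K]$;

(2) $\alpha_i[K]+\alpha_j[K']$, where $i=j$ or $K\cap K'=\emptyset$;

(3) $\alpha_i[K]-\alpha_i[K']$, where $K\cap K'=\emptyset$;

(4) $\{2\alpha(g)-g:g\in c\}$, where $c\subseteq Z$ is a cell.

Its *support* is the union of the sets $K,K',c$ which occur in the expression. There are countably many expressions.

**2.3 Claim:** *Let $\Sigma$ be elementary, $\alpha\in\mathcal A$, and $M\le N$ open. After an $M$-change on the support of $\Sigma$, the set $\Sigma(\alpha)$ has finite intersection with every coset of $2M$. In types (0)–(3) it can be made finite.*

*Proof:* Let $\rho:G\to G$ send each element to a fixed representative of its coset modulo $M$. Replacing $\alpha(g)$ by $\rho(\alpha_i(g))+ig$ on $K$ is an $M$-change which makes $\alpha_i[K]$ finite. In types (2) and (3) the corresponding changes on $K$ and on $K'$ agree on $K\cap K'$, so we can make both.

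For type (4) put $\psi(g)=2\alpha(g)-g$. The map $G\to G/2M$ has a continuous section, as does every quotient map of profinite groups [Se, I.1.2]. So there is a continuous $\sigma:G\to G$, constant on the cosets of $2M$, with $\sigma(x)\in x+2M$. Define $\mu:c\to M$ by
$$2\mu(g)=\sigma(\psi(g))-\psi(g).$$
This map is continuous, because doubling is a homeomorphism of $M$ onto $2M$. Adding $\mu$ to $\alpha$ replaces $\psi$ by $\sigma\circ\psi$, whose range meets every coset of $2M$ at most once. ∎

**2.4 Claim:** *Let $\Sigma,\Sigma'$ be elementary sets with disjoint supports, not both of type (0), and let $\gamma\in\Gamma$. Then $\{\alpha:\gamma\notin\Sigma(\alpha)-\Sigma'(\alpha)\}$ is open and dense in $\mathcal A$.*

*Proof:* The set $\Sigma(\alpha)-\Sigma'(\alpha)$ is compact, and an $M$-change does not alter it modulo $M$. This gives openness.

For density, fix $\alpha$ and $M$. By symmetry we may assume that $\Sigma$ is not of type (0). Apply 2.3 to $\Sigma'$. Then $L=\Sigma'(\alpha)+\gamma$ is closed and meets every coset of $2M$ in a finite set. Changes on the support of $\Sigma$ leave $L$ as it is. We use such changes to move $\Sigma(\alpha)$ off $L$.

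In types (1)–(3), first make $\Sigma(\alpha)$ finite. For any $m\in M$ we can then translate it by $2m$: in types (1) and (3) add $2m$ to $\alpha$ on $K$, and in type (2) add $m$ on $K\cup K'$. Only finitely many values of $2m$ give a translate which meets $L$, and $2M$ is infinite.

In type (4), for each $g\in c$ there is $m_g\in M$ with $2\alpha(g)-g+2m_g\notin L$. Since $L$ is closed, the same $m_g$ serves on a neighbourhood of $g$. By compactness there is a locally constant $\mu:c\to M$ with $2(\alpha(g)+\mu(g))-g\notin L$ for all $g\in c$. ∎

By Baire's theorem, some $\alpha$ lies in all of the countably many sets of 2.4. We check that it is as required.

A sum of at most two pieces is itself elementary, except for a sum $\alpha_0[c]+\alpha_1[c]$. Consider an element $\alpha_0(g)+\alpha_1(h)$ of the latter. If $g=h$, it lies in the set of type (4) with support $c$. If $g\ne h$, it lies in a set of type (2) with disjoint $K,K'\subseteq c$. Hence every element of $\sum P_i-\sum Q_j$ lies in some $\Sigma(\alpha)-\Sigma'(\alpha)$ to which 2.4 applies. This proves (a).

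If $Q$ is a piece over $c$, every element of $Q-Q$ lies in a set of type (0) or (3) with support inside $c$. If $Q$ is a singleton, then $Q-Q=\{0\}$. The same holds for $R$, and $R-R$ is symmetric. So every nonzero element of $(Q-Q)+(R-R)$ lies in some $\Sigma(\alpha)-\Sigma'(\alpha)$ to which 2.4 applies. This proves (b). ∎

## §3 Shrinking a basis

We now split the Sidon property into countably many requirements, and show that a clopen basis can be shrunk to meet any one of them.

**3.1 Definition:** *A* requirement *is a triple $(X,Y,W)$ of pairwise disjoint clopen subsets of $G$. A set $D$* satisfies *it if there are no $x\in D\cap X$, $w\in D\cap W$ and $y,z\in D\cap Y$ with $x+w=y+z$.*

**3.2 Fact:** *A set is Sidon iff it satisfies all requirements.*

*Proof:* A Sidon set clearly satisfies them. Conversely, suppose that $x+w=y+z$ and $\{x,w\}\cap\{y,z\}=\emptyset$. If both $x=w$ and $y=z$, then $x-y$ is an involution. So, exchanging the two sides if necessary, we have $x\ne w$. Disjoint clopen neighbourhoods of $\{x\}$, $\{y,z\}$ and $\{w\}$ form a requirement which is violated. ∎

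**3.3 Lemma:** *Let $D$ be a clopen basis, $E\subseteq D\cap\Gamma$ a finite Sidon set, and $(X,Y,W)$ a requirement. There is a clopen basis $D'$ with $E\subseteq D'\subseteq D$ which satisfies the requirement.*

The plan is as follows. Differences outside $\pm(X-Y)$ are represented by the pairs of Section 2, and these do not violate the requirement. For the remaining differences we keep a finite, well spread subset $F$ of $Y$, together with almost all points of $X$ which cause no violation. A difference which is lost through the deletions from $X$ will turn out to be represented between $Y$ and $W$.

*Proof:* Intersecting with $D$, we may assume that $X,Y,W\subseteq D$. Choose an open subgroup $N$ such that $D,X,Y,W$ are unions of its cosets, the cells. By 1.6(1) we may enlarge $E$ so that it meets every cell of $X$. Put
$$Z=G\setminus\big((X-Y)\cup(Y-X)\big).$$
This is a union of cells, and $Z=-Z$. As $D$ is a basis, for each cell $c\subseteq Z$ there is a cell $u_c$ such that both $u_c$ and $u_c-c$ are contained in $D$. Take $\alpha$ from Theorem 2.2, and let $H$ be the union of all its pieces. Then $H$ is a compact subset of $D$ and $Z\subseteq H-H$.

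Since the pieces over $c$ lie in $u_c$ and $u_c-c$, we have:

$(*)$ If $a$ and $b$ belong to pieces over the same cell, then $a$ and $b$ lie in a common cell or $a-b\in Z$.

**3.4 Claim:** *If $A\subseteq\Gamma$ is Sidon, then $H\cup A$ satisfies the requirement.*

*Proof:* Suppose that $x+w=y+z$ is a violation. Not all four terms are in $A$. To each term outside $A$ assign a piece which contains it.

Let $a\in\{x,w\}$ and $b\in\{y,z\}$. They lie in different cells. Moreover $a-b\notin Z$, because $x-y$ and $x-z$ lie in $X-Y$, while $w-y=z-x$ and $w-z=y-x$ lie in $Y-X$. By $(*)$, no piece assigned on the left is over the same cell as a piece assigned on the right. Moving the terms from $A$ to one side of the equation, we contradict 2.2(a). ∎

Let $X_0,Y_0,W_0$ be the intersections of $H\cup E$ with $X,Y,W$. By 3.4 the compact sets $X_0$ and $Y_0+Y_0-W_0$ are disjoint. Choose an open subgroup $M\le N$ with
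$$(X_0+M)\cap(Y_0+Y_0-W_0)=\emptyset. \tag{1}$$

Let $\mathcal Q$ be the finite family consisting of the pieces and of the singletons $\{e\}$ for $e\in E\cup\{0\}$. Let $n=|\mathcal Q|$. Let $T$ be the union of the sets $(Q-Q)+(R-R)$ over all $Q,R\in\mathcal Q$ which are not both pieces over one cell. Then $T$ is compact, and $T\cap\Gamma=\{0\}$ by 2.2(b).

By 1.5 we can choose a finite set $F\subseteq Y\cap\Gamma$ with exactly $3n^2+1$ points in each coset of $M$ contained in $Y$, such that:

$(**)$ If $k_f$ ($f\in F$) are integers with $\sum|k_f|\le6$, and some $|k_f|$ is 1 or 2, then $\sum k_f f$ is not a sum of at most four elements of $E\cup(-E)$. In particular it is not the empty sum $0$.

By $(**)$, $F$ is disjoint from $E$. Also $E\cup F$ is Sidon, since in a forbidden equation $x+w=y+z$ any member of $F$ which occurs does so on one side only, once or twice. Put
$$Y_1=Y_0\cup F,\qquad S=Y_1+Y_1-W_0 .$$
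By 3.4, applied to $A=E\cup F$, the compact sets $X_0$ and $S$ are disjoint.

Let $\Delta$ be the finite set of all nonzero elements $\sum k_f f$ with $\sum|k_f|\le6$. It is a subset of $\Gamma\setminus\{0\}$, so it is disjoint from $T$. Hence there is an open subgroup $M'\le M$ with
$$X_0\cap(S+M')=\emptyset,\qquad \Delta\cap(T+M')=\emptyset. \tag{2}$$
Define
$$D'=\big((H\cup E\cup F)+M'\big)\ \cup\ \big(X\setminus(S+M')\big).$$

This is a clopen set with $E\subseteq D'\subseteq D$. Using the first part of (2), we get
$$D'\cap X=X\setminus(S+M'),\qquad D'\cap Y=Y_1+M',\qquad D'\cap W=W_0+M'.$$
Therefore $D'$ satisfies the requirement. The set $D'-D'$ is symmetric and contains $Z$, so the next claim finishes the proof.

**3.5 Claim:** $X-Y\subseteq D'-D'$.

*Proof:* Suppose that $g=x_*-y_*$ with $x_*\in X$ and $y_*\in Y$, and that $g\notin D'-D'$. Let $e\in E$ lie in the cell of $x_*$. Then $e-g$ lies in the cell of $y_*$. So the set $F_g=F\cap(e-g+M)$ has $3n^2+1$ elements.

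Let $f\in F_g$. Then $g+f\in e+M\subseteq X$. Since $f\in D'$, we have $g+f\notin D'$, and hence $g+f\in S+M'$. Write
$$g+f\equiv y_f+z_f-w_f\pmod{M'},\qquad y_f,z_f\in Y_1,\quad w_f\in W_0 .$$
By (1), $y_f$ and $z_f$ are not both in $Y_0$, so we may assume that $y_f\in F$. Neither of them equals $f$, for otherwise $g\in Y_1-W_0+M'\subseteq D'-D'$.

Choose $R_f\in\mathcal Q$ containing $w_f$. Define $\delta_f\in\Gamma$ and $Q_f\in\mathcal Q$ by cases.

*First case: $z_f\in F$.* Put $\delta_f=y_f+z_f-f$ and $Q_f=\{0\}$.

*Second case: $z_f\notin F$.* Put $\delta_f=y_f-f$, and choose $Q_f\in\mathcal Q$ containing $z_f$. The points $z_f$ and $w_f$ lie in different cells, and $z_f-w_f\equiv(g+f)-y_f$ shows that $z_f-w_f\in X-Y$. By $(*)$, $Q_f$ and $R_f$ are not pieces over one cell.

In both cases
$$g\in\delta_f+Q_f-R_f+M'\qquad\text{and}\qquad(Q_f-Q_f)+(R_f-R_f)\subseteq T. \tag{3}$$

There are at most $n^2$ pairs $(Q_f,R_f)$, so some four members of $F_g$ have the same pair. Let $f$ be one of the four, and let $f'$ be one of the four outside $\{f,y_f,z_f\}$. Subtracting the two instances of (3) gives
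$$\delta_f-\delta_{f'}\in T+M'.$$

On the other hand, $\delta_f-\delta_{f'}$ is a signed sum of at most six members of $F$. The element $f'$ does not occur in $\delta_f$, and it has coefficient $-1$ in $\delta_{f'}$. By $(**)$ the sum is not 0, so it belongs to $\Delta$. This contradicts (2), and proves the claim and Lemma 3.3. ∎

## §4 The Singer groups of compact planes

Here we iterate Lemma 3.3 and draw the conclusions.

**4.1 Theorem:** *Let $G$ be an infinite metrizable profinite abelian group without involutions, and $\Gamma$ a countable dense subgroup. Let $D$ be a clopen basis and $E\subseteq D\cap\Gamma$ a finite Sidon set. There is a closed perfect difference set $P$ with $E\subseteq P\subseteq D$ such that:*

(a) *$P\cap\Gamma$ is a perfect difference set in $\Gamma$;*

(b) *every finite projective plane is isomorphic to a subplane of $\Pi(P)$.*

*In particular, $\Pi(P)$ is not a Moufang plane.*

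*Proof:* Make one list, of length $\omega$, of all requirements, all nonzero elements of $\Gamma$, and all finite projective planes up to isomorphism. Starting from $D_0=D$ and $E_0=E$, we define decreasing clopen bases $D_k$ and increasing finite Sidon sets $E_k\subseteq D_k\cap\Gamma$. Step $k$ treats the $k$-th item of the list.

If the item is a requirement, obtain $D_{k+1}$ from Lemma 3.3 and keep $E_{k+1}=E_k$.

If it is an element $\gamma$, keep $D_{k+1}=D_k$. When $\gamma\in E_k-E_k$, keep $E_k$ as well. Otherwise note that $U=D_k\cap(D_k-\gamma)$ is open, and is nonempty because $D_k$ is a basis. Let $E_{k+1}=E_k\cup\{t,t+\gamma\}$ be given by 1.6(2).

If it is a finite plane, keep $D_{k+1}=D_k$ and enlarge $E_k$ by 1.6(3) with $U=D_k$.

Let $P=\bigcap_kD_k$. This closed set contains every $E_k$. For $g\in G$ the nonempty compact sets $D_k\cap(D_k+g)$ decrease, so $P\cap(P+g)\neq\emptyset$. Thus $P$ is a basis. It satisfies every requirement, so it is Sidon by 3.2. The steps of the second kind give (a).

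Let $\pi$ be a finite plane. Its step provides distinct points $a_p$ and distinct lines $b_\ell$ of $\Pi(P)$, with $a_p$ on $b_\ell$ whenever $p\in\ell$. There are no further incidences among them. Indeed, suppose that $a_p$ is on $b_\ell$ with $p\notin\ell$, and let $\ell'$ join $p$ to a point $q\in\ell$. Then the distinct lines $b_\ell,b_{\ell'}$ both contain $a_p$ and $a_q$, which is impossible. This gives (b).

In a Moufang plane the collineation group is transitive on quadrangles (see [HP]), so all quadrangles generate isomorphic subplanes. But $\Pi(P)$ has subplanes of order 2 and of order 3. ∎

**4.2 Corollary:** *For an arbitrary infinite compact abelian group $G$ the following are equivalent:*

(1) *$G$ is a Singer group of a compact plane.*

(2) *$G$ is a Singer group of a compact plane which is not Moufang.*

(3) *$G$ contains a closed perfect difference set.*

(4) *$G$ is metrizable, is totally disconnected and has no involution.*

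*Proof:* Theorem 4.1, with $D=G$ and $E=\emptyset$, shows that (4) implies (2) and (3). Each of these implies (1), by 1.2.

Assume (1). A faithful transitive abelian group acts regularly, so $G$ is homeomorphic to the point space. An involution $t\in G$ would move some line $\ell$ and would then fix the point $\ell\cap t\ell$, contrary to regularity. By 1.4(1), $G$ is metrizable. If it were not totally disconnected, then by 1.4 it would be a nontrivial product of circles, and would contain an involution. ∎

The next corollary says that some of Hall's cyclic planes have compact completions.

**4.3 Corollary:** *Let $G$ be $\mathbb Z_p$ for any prime $p$, or the profinite completion $\widehat{\mathbb Z}$. Every finite Sidon set of integers is contained in a perfect difference set of $\mathbb Z$ which extends to a closed perfect difference set of $G$. In particular, there is a non-Moufang compact plane with a single continuous collineation all of whose point orbits and line orbits are dense.*

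*Proof:* Apply 4.1 with $\Gamma=\mathbb Z$ and $D=G$. The collineation is translation by 1. ∎

We end by showing that perfect difference sets are typical among closed bases. Let $\mathcal B$ be the set of closed bases of $G$. It is a closed subset of the compact metrizable space of nonempty closed subsets of $G$. The sets $\{B':B'+N=B+N\}$, for open subgroups $N$, form a neighbourhood base at $B$.

**4.4 Corollary:** *For $G$ as in 4.1, the perfect difference sets form a dense $G_\delta$ subset of $\mathcal B$.*

*Proof:* If a closed set $B$ satisfies a requirement, then by compactness so does $B+N$ for a small enough open subgroup $N$. So each requirement defines an open subset of $\mathcal B$, and by 3.2 the perfect difference sets form a $G_\delta$ set.

For density, let $B\in\mathcal B$ and an open subgroup $N$ be given. Then $D=B+N$ is a clopen basis. By 1.6(1) there is a finite Sidon set $E\subseteq D\cap\Gamma$ meeting every coset of $N$ in $D$. The set $P$ of Theorem 4.1 satisfies $P+N=B+N$. ∎
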